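\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ot}{\otimes}
\newcommand{\va}{\varepsilon}
\newcommand{\tr}{\triangleright}
\newcommand{\tl}{\triangleleft}
\newcommand{\bj}{\bar\jmath}
\newcommand{\hl}{\hat\lambda}
\newcommand{\hr}{\hat\rho}
\allowdisplaybreaks

\begin{document}
\title{Hopf data and cross product Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hopf datum $(A,B)$ in a braided monoidal category makes $A\ot B$ an algebra and a coalgebra. We prove that $A\ot B$ is a bialgebra as soon as one of $\Id_A$, $\Id_B$ is convolution invertible, and that it is a Hopf algebra if and only if both are. Over every field we construct a Hopf datum with $\dim A=2$ and $\dim B=6$ for which $A\ot B$ is not a bialgebra. This settles two questions of Bulacu, Caenepeel and Torrecillas. We also characterize arbitrary cross product Hopf algebras by means of a single projection.
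\end{abstract}
\maketitle

\section*{Introduction}

Let $A$ and $B$ be objects of a braided monoidal category $\Cc$, each with an algebra and a coalgebra structure. Morphisms $\psi:B\ot A\to A\ot B$ and $\phi:A\ot B\to B\ot A$ can take the place of the braiding in the formulas for the multiplication and the comultiplication of $A\ot B$. If the result is a bialgebra, it is called a cross product bialgebra. The notion goes back to \cite{BD1} and \cite{CIMZ}. Radford's biproducts \cite{Rad} and Majid's double cross products and bicrossproducts \cite{Maj} are examples.

These examples are usually described by actions and coactions. Bespalov and Drabant \cite{BD1} showed that the two factors of any cross product bialgebra act and coact on each other, subject to a list of compatibilities. They called such a structure a \emph{Hopf datum}. Conversely, a Hopf datum makes $A\ot B$ an algebra and a coalgebra. They proved that $A\ot B$ is a bialgebra for the Hopf data that they call recursive \cite[Theorem 2.14]{BD1}; these include the data in which one action or coaction is trivial. Their sequel \cite{BD2} concerns a wider notion, with cocycles, for which its introduction states that the converse fails in general.

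Bulacu, Caenepeel and Torrecillas \cite[Theorems 4.6 and 5.4]{BCT} obtained necessary and sufficient conditions by replacing the module-comodule compatibility of a Hopf datum with a stronger identity, which has four equivalent forms. They left two questions open.
\begin{enumerate}
\item Is the list of Bespalov and Drabant already sufficient? See \cite[Introduction and Section 5]{BCT}.
\item A cross product bialgebra is a Hopf algebra if $\Id_A$ and $\Id_B$ are convolution invertible. Is this condition necessary? See \cite[Remark 4.8]{BCT}.
\end{enumerate}
The most recent treatment known to us is that of Li \cite[Section 2]{Li2}. There the stronger identity is kept as an additional axiom, also in the Hopf case, and the answer to (2) is noted to be positive in locally finite linear abelian categories.

We answer both questions. Our main result, Theorem \ref{th:main}, says that \emph{every Hopf datum for which $\Id_A$ or $\Id_B$ is convolution invertible defines a cross product bialgebra}. The stronger identity of \cite{BCT} can then be dropped. No finiteness is needed, the inverse need not be bijective, and $\Cc$ is arbitrary. In Section \ref{se:hopf} we give a positive answer to (2) in the same generality. Together the two results show that \emph{cross product Hopf algebras are the same thing as Hopf data for which $\Id_A$ and $\Id_B$ are convolution invertible} (Theorem \ref{th:hopf}).

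In Section \ref{se:example} we show that without invertibility the answer to (1) is negative. Over any field there is a Hopf datum whose twelve-dimensional cross product is not a bialgebra (Theorem \ref{th:example}). The same example shows that, for general Hopf data, the four identities of \cite{BCT} are exactly the minimal sufficient ones in a natural family of sixteen (Corollary \ref{co:sharp}).

Finally, \cite[Theorems 7.6 and 7.11]{BCT} describe smash cross product and smash cross coproduct Hopf algebras by one projection onto a Hopf algebra, under (co)flatness assumptions on $\Cc$. Theorem \ref{th:proj} gives such a description for all cross product Hopf algebras, assuming only that idempotents split.

Results of \cite{BCT} are quoted with the numbering of its arXiv version.

\section{Preliminary results}\label{se:prelim}

Throughout, $\Cc$ is a strict braided monoidal category with braiding $c$. Juxtaposition of morphisms means composition, and it binds more tightly than any other operation. Inside a tensor product, an object stands for its identity morphism. We write $m,\eta$ for the structure of an algebra and $\Delta,\va$ for that of a coalgebra.

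Let $U$ be an algebra. For $f:X\to U$ and $g:Y\to U$ we put
\[
f\cdot g=m_U(f\ot g):\ X\ot Y\to U .
\]
This product is associative. If $C$ is a coalgebra, then $\Hom(C,U)$ is a monoid under the convolution $f*g=(f\cdot g)\Delta_C$, with unit $e=\eta\va$. For $\Phi:X\ot C\to U$ and $g:C\to U$ we put
\[
\Phi\star g=(\Phi\cdot g)(X\ot\Delta_C).
\]
This is a right action of the convolution monoid:
\[
(\Phi\star g)\star g'=\Phi\star(g*g'),\qquad \Phi\star e=\Phi,\qquad (x\cdot f)\star g=x\cdot(f*g).
\]
In the same way, $g\star\Phi=(g\cdot\Phi)(\Delta_C\ot X)$ defines a left action on morphisms $\Phi:C\ot X\to U$.

The tensor powers $H^n$ of an algebra $H$ carry the braided tensor product algebra structure. We call their tensor factors \emph{legs}. For $f,g$ with values in $H$ we have $f\ot g=(f\ot\eta)\cdot(\eta\ot g)$. Hence, if $f$ and $g$ are defined on a coalgebra $C$,
\begin{equation}\label{eq:split}
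(f\ot g)\Delta_C=(f\ot\eta)*(\eta\ot g).
\end{equation}
The multiplication of $H^n$ is $m^{\ot n}$ preceded by a shuffle built from $c$. Since $c$ is natural, an identity satisfied by $m$ can be applied in one leg at a time.

Now let $H$ be an algebra and a coalgebra, and write $\Id=\Id_H$. We put
\[
L=\Delta m,\qquad R=\Delta\cdot\Delta:\ H^2\to H^2,\qquad
\Gamma=\Delta\ot H,\qquad \Gamma'=H\ot\Delta:\ H^2\to H^3 .
\]
So $\Delta$ is multiplicative if and only if $L=R$, and coassociativity reads $\Gamma\Delta=\Gamma'\Delta$. By naturality of $c$, for $w,w'$ with values in $H^2$,
\begin{equation}\label{eq:legs}
\begin{split}
\Gamma(w\cdot w')&=(L\ot m)(H\ot c\ot H)(w\ot w'),\\
\Gamma w\cdot\Gamma w'&=(R\ot m)(H\ot c\ot H)(w\ot w').
\end{split}
\end{equation}
The same formulas hold for $\Gamma'$, with $m\ot L$ and $m\ot R$.

We use two symmetries. \emph{Duality} is the passage to the opposite category. \emph{Mirror symmetry} is the passage to $\Cc$ with the reversed tensor product. In both cases the new braiding at $(X,Y)$ is $c_{Y,X}$, and both $L$ and $R$ are preserved.

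\section{Hopf data}\label{se:data}

We print the next definition in Sweedler notation. In $\Cc$ the formulas stand for the string diagrams of \cite[Definition 2.5]{BD1}, in which the flips are replaced by $c$.

\begin{definition}\label{de:datum}
A \emph{Hopf datum} consists of two objects $A,B$ that are algebras and coalgebras, a left $B$-action $\tr$ and a left $B$-coaction $\lambda(a)=a_{[-1]}\ot a_{[0]}$ on $A$, and a right $A$-action $\tl$ and a right $A$-coaction $\rho(b)=b_{[0]}\ot b_{[1]}$ on $B$, subject to the following conditions.

(H0) In $A$ and in $B$, the counit is an algebra morphism and $\Delta(1)=1\ot1$. Moreover,
\begin{gather*}
b\tr1=\va(b)1,\qquad 1\tl a=\va(a)1,\qquad \va(b\tr a)=\va(b\tl a)=\va(b)\va(a),\\
a_{[-1]}\va(a_{[0]})=\va(a)1,\qquad \va(b_{[0]})b_{[1]}=\va(b)1,\qquad \lambda(1)=\rho(1)=1\ot1 .
\end{gather*}
The remaining conditions are, in order, the module-algebra, comodule-coalgebra, algebra-coalgebra, module-coalgebra, comodule-algebra and module-comodule compatibilities. Values of $\lambda$ and $\rho$ are multiplied in the tensor product algebra $B\ot A$.
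\begin{align*}
\text{(H1)}\quad& b\tr(aa')=(b_1\tr a_1)\bigl((b_2\tl a_2)\tr a'\bigr),\\
&(bb')\tl a=\bigl(b\tl(b'_1\tr a_1)\bigr)(b'_2\tl a_2);\\
\text{(H2)}\quad& a_{[-1]}\ot\Delta(a_{[0]})=\lambda(a_1)\rho(a_{2[-1]})\ot a_{2[0]},\\
&\Delta(b_{[0]})\ot b_{[1]}=b_{1[0]}\ot\lambda(b_{1[1]})\rho(b_2);\\
\text{(H3)}\quad& \Delta(aa')=a_1(a_{2[-1]}\tr a'_1)\ot a_{2[0]}a'_2,\\
&\Delta(bb')=b_1b'_{1[0]}\ot(b_2\tl b'_{1[1]})b'_2;\\
\text{(H4)}\quad& \Delta(b\tr a)=(b_{1[0]}\tr a_1)\ot b_{1[1]}(b_2\tr a_2),\\
&\Delta(b\tl a)=(b_1\tl a_1)a_{2[-1]}\ot(b_2\tl a_{2[0]});\\
\text{(H5)}\quad& \lambda(aa')=(a_{[-1]}\tl a'_1)a'_{2[-1]}\ot a_{[0]}a'_{2[0]},\\
&\rho(bb')=b_{1[0]}b'_{[0]}\ot b_{1[1]}(b_2\tr b'_{[1]});\\
\text{(H6)}\quad& \lambda(b_1\tr a_1)\rho(b_2\tl a_2)=(b_{1[0]}\tl a_1)a_{2[-1]}\ot b_{1[1]}(b_2\tr a_{2[0]}).
\end{align*}
\end{definition}

For a Hopf datum, put
\begin{equation}\label{eq:psiphi}
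\psi=(\tr\ot\tl)(B\ot c\ot A)(\Delta_B\ot\Delta_A),\qquad \phi=\lambda\cdot\rho .
\end{equation}
By \cite[Proposition 2.6]{BD1}, $H=A\ot B$ is an algebra and a coalgebra, with the tensor product unit and counit and with
\[
m=(m_A\ot m_B)(A\ot\psi\ot B),\qquad \Delta=(A\ot\phi\ot B)(\Delta_A\ot\Delta_B).
\]
We write $H=A\#_\psi^\phi B$. Conversely, every cross product bialgebra arises in this way from a Hopf datum; see \cite[Proposition 2.7]{BD1} and \cite[Proposition 4.1]{BCT}. The datum is unique, because the actions and coactions are recovered from $\psi$ and $\phi$ by composing with counits and units.

By (H0), $\va_H$ is an algebra morphism and $\Delta\eta=\eta\ot\eta$. So $H$ is a bialgebra if and only if $L=R$. Consider the algebra morphisms $j,i$, the coalgebra morphisms $p,\pi$ and the endomorphisms $P,Q$ given by
\[
j=A\ot\eta,\quad i=\eta\ot B,\quad p=A\ot\va,\quad \pi=\va\ot B,\quad P=jp,\quad Q=i\pi .
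\]
Duality interchanges $j$ with $p$ and $i$ with $\pi$. Mirror symmetry interchanges $(A,j,p)$ with $(B,i,\pi)$. Both take Hopf data to Hopf data.

Put $\hl=(i\ot j)\lambda$ and $\hr=(i\ot j)\rho$. The following identities are read off from the formulas for $m$ and $\Delta$, using (H0):
\begin{gather}
pj=\Id_A,\quad \pi i=\Id_B,\quad pi=e,\quad j\cdot i=(p\ot\pi)\Delta=P*Q=\Id,\label{eq:s1}\\
P(j\cdot\Id)=j\cdot P,\quad Q(\Id\cdot i)=Q\cdot i,\quad pm=p(\Id\cdot P),\quad \pi m=\pi(Q\cdot\Id),\label{eq:s2}\\
(p\ot H)\Delta j=(A\ot j)\Delta_A,\qquad (H\ot\pi)\Delta i=(i\ot B)\Delta_B,\label{eq:s3}\\
\Delta j=(j\ot\eta)*\hl,\qquad \Delta i=\hr*(\eta\ot i).\label{eq:s4}
\end{gather}

A morphism with values in $H^n$ has a given leg \emph{in $A$} (resp.\ \emph{in $B$}) if it factors through $j$ (resp.\ $i$) in that leg. These properties are preserved by $\cdot$, $*$ and $\star$. A leg equal to $\eta$ is both in $A$ and in $B$. By \eqref{eq:s4}, the second leg of $\Delta j$ is in $A$ and the first leg of $\Delta i$ is in $B$.

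\begin{lemma}\label{le:M}
For every Hopf datum we have
\begin{align*}
&\mathrm{(M1)}\quad \Delta(j\cdot\Id)=\Delta j\cdot\Delta, &
&\mathrm{(M2)}\quad \Delta(\Id\cdot i)=\Delta\cdot\Delta i,\\
&\mathrm{(M3)}\quad (p\ot H)L=(p\ot H)R, &
&\mathrm{(M4)}\quad (H\ot\pi)L=(H\ot\pi)R,
\end{align*}
and
\[
\mathrm{(M5)}\quad (\pi\ot p)L(i\ot j)=(\pi\ot p)R(i\ot j).
\]
\end{lemma}

\begin{proof}
Since $i\ot j$ is an algebra morphism, $(i\ot j)\phi=\hl\cdot\hr$. Therefore
\[
\Delta(j\cdot i)=\Delta=\bigl((j\ot\eta)\cdot\hl\cdot\hr\cdot(\eta\ot i)\bigr)(\Delta_A\ot\Delta_B)=\Delta j\cdot\Delta i .
\]
By \cite[Lemma 4.5(i)]{BCT}, when $\psi$ has the form \eqref{eq:psiphi}, the first identities in (H3) and (H5) are together equivalent to $\Delta(j\cdot j)=\Delta j\cdot\Delta j$. Hence
\[
\Delta(j\cdot\Id)=\Delta(j\cdot j\cdot i)=\Delta(j\cdot j)\cdot\Delta i=\Delta j\cdot\Delta j\cdot\Delta i=\Delta j\cdot\Delta .
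\]
This is (M1). Its mirror image is (M2), and (M3), (M4) are dual to (M1), (M2). The left side of (M5) is $\phi\psi$, which is the left side of (H6). By \eqref{eq:s4} and \eqref{eq:s2}, the right side of (M5) is the right side of (H6).
\end{proof}

Substituting (M1)--(M5) in \eqref{eq:legs} gives the rules that we need.

\begin{corollary}\label{co:rules}
Let $w,w'$ be morphisms with values in $H^2$.
\begin{itemize}
\item[(i)] If the first leg of $w$ is in $A$, or the first leg of $w'$ is in $B$, then $\Gamma(w\cdot w')=\Gamma w\cdot\Gamma w'$. The same holds for $\Gamma'$ and the second legs.
\item[(ii)] We always have
\begin{align*}
(p\ot H^2)\Gamma(w\cdot w')&=(p\ot H^2)(\Gamma w\cdot\Gamma w'),\\
(H^2\ot\pi)\Gamma'(w\cdot w')&=(H^2\ot\pi)(\Gamma'w\cdot\Gamma'w').
\end{align*}
\item[(iii)] If the first leg of $w$ is in $B$ and the first leg of $w'$ is in $A$, then
\[
(\pi\ot p\ot H)\Gamma(w\cdot w')=(\pi\ot p\ot H)(\Gamma w\cdot\Gamma w').
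\]
\end{itemize}
\end{corollary}

\section{Hopf data and cross product bialgebras}\label{se:main}

In the five lemmas of this section, $(A,B)$ is a Hopf datum and $\Id_A$ has a convolution inverse $S_A$. We put $\bj=jS_A$, the convolution inverse of $j$.

The aim is to prove that $\Delta(i\cdot\bj)=\Delta i\cdot\Delta\bj$. Lemma \ref{le:half} proves this after $\pi$ is applied to the first leg, and Lemma \ref{le:coinv} will show that no information is lost by doing so. The reason for working with $\bj$ instead of $j$ is the next lemma. In the first leg of $\Delta\bj$, the factor from $B$ comes \emph{before} the factor from $A$, and this is the order to which (M5) applies.

\begin{lemma}\label{le:ell}
The morphism $\ell=\Delta\bj*(j\ot\eta):A\to H^2$ has its first leg in $B$, and
\begin{equation}\label{eq:ell}
\Delta\bj=\ell*(\bj\ot\eta).
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{eq:ell} is clear. By (M1), $\Delta j$ is an algebra morphism, so $\Delta\bj$ is its convolution inverse. By \eqref{eq:s4}, $\hl=(\bj\ot\eta)*\Delta j$. Thus $\hl$ is convolution invertible, with inverse $\ell$. The first leg of $\hl$ is in $B$, so \eqref{eq:s2} gives
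\[
(Q\ot H)\ell*\hl=(Q\ot H)(\ell*\hl)=e .
\]
Hence $(Q\ot H)\ell=\ell$.
\end{proof}

\begin{lemma}\label{le:good}
For every $w$ with values in $H^2$ we have $\Gamma(\ell\cdot w)=\Gamma\ell\cdot\Gamma w$.
\end{lemma}

\begin{proof}
Call $v:X\to H^2$ \emph{good} if $\Gamma(v\cdot w)=\Gamma v\cdot\Gamma w$ for all $w$. Good morphisms are stable under precomposition and under the product $\cdot$, hence under convolution. By Corollary \ref{co:rules}(i), $j\ot\eta$ is good. Since $\Delta\bj=\Delta jS_A$, it suffices to show that $\Delta j$ is good.

We use (M1), coassociativity, and Corollary \ref{co:rules}(i) for $\Gamma'$:
\[
\Gamma(\Delta j\cdot\Delta)=\Gamma\Delta(j\cdot\Id)=\Gamma'(\Delta j\cdot\Delta)=\Gamma'\Delta j\cdot\Gamma'\Delta=\Gamma\Delta j\cdot\Gamma\Delta .
\]
Apply $H^2\ot P$. The last leg of $\Delta j$ is in $A$, so \eqref{eq:s2} yields
\[
\Gamma(\Delta j\cdot\omega)=\Gamma\Delta j\cdot\Gamma\omega,\qquad\text{where }\ \omega=(H\ot P)\Delta=(\Id\ot\eta)*(\eta\ot P).
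\]
The morphism $\bj p$ is the convolution inverse of $P$, so $\omega*(\eta\ot\bj p)=\Id\ot\eta$. Act on the last equality with $-\star\Gamma(\eta\ot\bj p)$. By Corollary \ref{co:rules}(i) we obtain
\[
\Gamma\bigl(\Delta j\cdot(\Id\ot\eta)\bigr)=\Gamma\Delta j\cdot\Gamma(\Id\ot\eta).
\]
Multiply on the right by $\Gamma(\eta\ot\Id)$ and use Corollary \ref{co:rules}(i) again. This gives the required identity for $w=\Id_{H^2}$, and hence for all $w$.
\end{proof}

\begin{lemma}\label{le:cogood}
For every $y$ with values in $H^3$ we have
\[
(p\ot H^2)(\Gamma'L\cdot y)=(p\ot H^2)(\Gamma'R\cdot y).
\]
\end{lemma}

\begin{proof}
Write $w\sim w'$ if $(p\ot H)w=(p\ot H)w'$. This relation is preserved by left multiplication with any morphism, because $pm=p(\Id\cdot P)$. It is also preserved by right multiplication with morphisms of the form $\eta\ot f$. By (M3), $L\sim R$, and so
\[
L\cdot\Delta\sim\Delta(m\cdot\Id)=\Delta(\Id\cdot m)\sim\Delta\cdot L\sim\Delta\cdot R=R\cdot\Delta .
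\]
By \eqref{eq:s3} and \eqref{eq:split}, $\Delta j\sim(j\ot\eta)*(\eta\ot j)$. Therefore
\[
L\cdot\bigl((j\ot\eta)*(\eta\ot j)\bigr)\sim R\cdot\bigl((j\ot\eta)*(\eta\ot j)\bigr).
\]
Acting with $-\star(\eta\ot\bj)$ gives $L\cdot(j\ot\eta)\sim R\cdot(j\ot\eta)$. Since $\Id\ot\eta\sim jp\ot\eta$, it follows that $L\cdot(\Id\ot\eta)\sim R\cdot(\Id\ot\eta)$.

Now apply $\Delta$ to the second leg. By Corollary \ref{co:rules}(i) this gives the assertion for $y=\Id\ot\eta\ot\eta$. Right multiplication with $\eta\ot\Id_{H^2}$ leaves the first leg unchanged, so the assertion holds for $y=\Id_{H^3}$, and hence for all $y$.
\end{proof}

\begin{lemma}\label{le:half}
We have $(\pi\ot H)\Delta(i\cdot\bj)=(\pi\ot H)(\Delta i\cdot\Delta\bj)$.
\end{lemma}

\begin{proof}
Put $K=\pi\ot p\ot\pi$. By \eqref{eq:s1}, $\pi\ot H=K\Gamma'$. Using coassociativity and (M4), the left side is
\[
K\Gamma\Delta(i\cdot\bj)=K\Gamma(\Delta i\cdot\Delta\bj).
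\]
Using Corollary \ref{co:rules}(ii) and coassociativity, the right side is
\[
K\Gamma'(\Delta i\cdot\Delta\bj)=K(\Gamma\Delta i\cdot\Gamma\Delta\bj).
\]
The first legs of $\Delta i$ and $\ell$ are in $B$, and the first leg of $\bj\ot\eta$ is in $A$. We apply Corollary \ref{co:rules}(iii), Corollary \ref{co:rules}(i) and Lemma \ref{le:good}, in this order:
\begin{align*}
K\Gamma\bigl(\Delta i\cdot\ell\cdot(\bj\ot\eta)\bigr)
&=K\bigl(\Gamma(\Delta i\cdot\ell)\cdot\Gamma(\bj\ot\eta)\bigr)\\
&=K\bigl(\Gamma\Delta i\cdot\Gamma\ell\cdot\Gamma(\bj\ot\eta)\bigr)\\
&=K\bigl(\Gamma\Delta i\cdot\Gamma(\ell\cdot(\bj\ot\eta))\bigr).
\end{align*}
Precompose with $B\ot\Delta_A$. By \eqref{eq:ell}, the result says that the two sides are equal.
\end{proof}

\begin{lemma}\label{le:coinv}
The first leg of $F=\Delta(i\cdot\bj)\star\Delta j:B\ot A\to H^2$ is in $B$.
\end{lemma}

\begin{proof}
Put $p_1=p\ot H^2$. By Corollary \ref{co:rules}(ii), coassociativity and Lemma \ref{le:cogood},
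\[
p_1\Gamma F=p_1\bigl(\Gamma'L(i\ot\bj)\star\Gamma'\Delta j\bigr)=p_1\bigl(\Gamma'(\Delta i\cdot\Delta\bj)\star\Gamma'\Delta j\bigr).
\]
By \eqref{eq:ell}, \eqref{eq:s4} and Corollary \ref{co:rules}(i),
\[
\Gamma'(\Delta i\cdot\Delta\bj)=\Gamma'(\Delta i\cdot\ell)\star(\bj\ot\eta\ot\eta),\qquad
\Gamma'\Delta j=(j\ot\eta\ot\eta)*\Gamma'\hl .
\]
The factors $\bj$ and $j$ cancel, and we find
\[
p_1\Gamma F=p_1\bigl(\Gamma'(\Delta i\cdot\ell)\star\Gamma'\hl\bigr).
\]
The morphism inside the outer brackets has its first leg in $B$, because $\Delta i$, $\ell$ and $\hl$ do. Since $pi=e$, we get $p_1\Gamma F=\eta_A\ot F'$ for some $F':B\ot A\to H^2$. Finally, $\Id=P*Q$ gives
\[
F=\bigl((j\cdot Q)\ot H\bigr)p_1\Gamma F=(Q\ot H)F' .\qedhere
\]
\end{proof}

\begin{theorem}\label{th:main}
Let $(A,B)$ be a Hopf datum in a braided monoidal category. If $\Id_A$ or $\Id_B$ is convolution invertible, then $A\#_\psi^\phi B$ is a bialgebra.
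\end{theorem}

\begin{proof}
By mirror symmetry we may assume that $\Id_A$ is invertible. Since $\pi m=\pi(Q\cdot\Id)$, the morphism $(Q\ot H)(w\cdot w')$ depends on $w$ only through $(\pi\ot H)w$. So Lemmas \ref{le:coinv} and \ref{le:half} give
\[
F=(Q\ot H)F=(Q\ot H)\bigl((\Delta i\cdot\Delta\bj)\star\Delta j\bigr)=(Q\ot H)(\Delta i\cdot e)=\Delta i\cdot e .
\]
Acting with $-\star\Delta\bj$, we obtain $\Delta(i\cdot\bj)=\Delta i\cdot\Delta\bj$. By (M1) and $\Id=j\cdot i$, this extends to
\[
\Delta(\Id\cdot\bj)=\Delta\cdot\Delta\bj .
\]
Consequently
\[
\Delta(\Id\cdot j)\star\Delta\bj=\Delta\bigl((\Id\cdot j)\star\bj\bigr)=\Delta\cdot e .
\]
Acting with $-\star\Delta j$, we obtain $\Delta(\Id\cdot j)=\Delta\cdot\Delta j$. Now (M2) gives
\[
L=\Delta(\Id\cdot j\cdot i)=\Delta\cdot\Delta j\cdot\Delta i=R .\qedhere
\]
\end{proof}

A linear map from a coalgebra to an algebra is convolution invertible as soon as its restriction to the coradical is \cite[Lemma 14]{Tak}. This gives a hypothesis that is easy to check.

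\begin{corollary}
A Hopf datum over a field defines a cross product bialgebra if one of the coalgebras $A$, $B$ is connected.
\end{corollary}

\section{Cross product Hopf algebras}\label{se:hopf}

We turn to the second question. The proof below follows the principle that a Galois extension with a normal basis is cleft \cite{DT}. For finite-dimensional Hopf algebras, the morphism $T$ and its factorization through $\pi$ appear in \cite[Section 2]{Li1}. Here $H$ is not even assumed to be a bialgebra.

\begin{proposition}\label{pr:antipodes}
Let $(A,B)$ be a Hopf datum, and suppose that $\Id_H$ has a convolution inverse $S$. Then $\Id_A$ and $\Id_B$ are convolution invertible, with inverses
\[
S_A=p(Q*S)j,\qquad S_B=\pi(S*P)i .
\]
\end{proposition}

\begin{proof}
By mirror symmetry it suffices to treat $B$. Put $T=S*P$ and $\beta=m(S\ot H)$. Then $\beta\Delta=e$, and $\beta(w\cdot(\eta\ot f))=\beta w\cdot f$ for all $w$ and $f$. Let
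\[
\Phi=\beta\bigl(\Delta j\cdot(\Id\ot\eta)\bigr):\ A\ot H\to H .
\]
By \eqref{eq:split} and (M1),
\[
\Phi\star\Id=\beta(\Delta j\cdot\Delta)=\beta\Delta(j\cdot\Id)=\va_A\ot e .
\]
Act with $-\star T$. Since $\Id*T=P$, we get $\Phi\star P=\va_A\ot T$. On the other hand, the second leg of $\Delta j$ is in $A$, so \eqref{eq:s2} and (M1) give
\[
\Phi\star P=\beta\bigl(\Delta j\cdot(H\ot P)\Delta\bigr)=\beta(H\ot P)\Delta(j\cdot\Id)=T(j\cdot\Id).
\]
Thus $T(j\cdot\Id)=\va_A\ot T$. It follows that $T=T(P*Q)=TQ=t\pi$, where $t=Ti$.

We claim that $t$ is the convolution inverse of $i$. First, $(t*i)\pi=T*Q=S*\Id=e$, so $t*i=e$. Secondly, by \eqref{eq:s3},
\[
i*t=m(H\ot t\pi)\Delta i=(\Id*T)i=Pi=e .
\]
By \eqref{eq:s2}, $Qt*i=Q(t*i)=e$. Hence $t=Qt=iS_B$. Since $i$ is an algebra morphism with a left inverse, $S_B$ is the convolution inverse of $\Id_B$.
\end{proof}

\begin{theorem}\label{th:hopf}
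For a Hopf datum $(A,B)$ in a braided monoidal category, the following assertions are equivalent:
\begin{itemize}
\item[(i)] $H=A\#_\psi^\phi B$ is a Hopf algebra;
\item[(ii)] $\Id_H$ is convolution invertible;
\item[(iii)] $\Id_A$ and $\Id_B$ are convolution invertible.
\end{itemize}
Consequently, \eqref{eq:psiphi} is a bijection from the Hopf data satisfying (iii) to the cross product Hopf algebras.
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$ is trivial, and $(ii)\Rightarrow(iii)$ is Proposition \ref{pr:antipodes}.

$(iii)\Rightarrow(i)$. By Theorem \ref{th:main}, $H$ is a bialgebra. The morphisms $P$ and $Q$ have convolution inverses $jS_Ap$ and $iS_B\pi$. So $\Id=P*Q$ has the inverse $iS_B\pi*jS_Ap$, which is the antipode found in \cite[Proposition 4.7]{BCT}.

The last assertion follows because every cross product bialgebra comes from a unique Hopf datum.
\end{proof}

\section{A Hopf datum that does not define a bialgebra}\label{se:example}

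In this section $\Cc$ is the category of vector spaces over a field $\Bbbk$. We take $A=\Bbbk1\oplus\Bbbk a$, where $a$ is a grouplike idempotent, and we put $x=1-a$. Thus $x^2=x$ and $ax=xa=0$.

Let $B$ be an algebra and a coalgebra in which $\va$ is an algebra map and $1$ is grouplike. Fix an algebra map $\mu:B\to\Bbbk$, a grouplike element $G\in B$, and idempotent linear maps $\Pi,\Theta:B\to B$ that fix $1$ and preserve $\va$. Put $\Pi'=\Id_B-\Pi$ and $\Theta'=\Id_B-\Theta$. The formulas
\begin{equation}\label{eq:ex}
\begin{aligned}
b\tr1&=\va(b)1,& b\tr x&=\mu(b)x,& b\tl a&=\Pi(b),\\
\lambda(1)&=1\ot1,& \lambda(x)&=G\ot x,& \rho(b)&=b\ot a+\Theta(b)\ot x
\end{aligned}
\end{equation}
define actions and coactions that satisfy (H0).

\begin{lemma}\label{le:two}
The structure \eqref{eq:ex} is a Hopf datum if and only if, for all $b,b'\in B$,
\begin{align*}
\mathrm{(1)}\quad&\mu\Pi=\mu*\mu\Pi, && \Pi(bb')=b\,\Pi(b')-\mu(b'_1)\Pi'(b)\Pi(b'_2);\\
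\mathrm{(2)}\quad&\Theta(G)=G\,\Theta(G), && \Delta\Theta(b)=b_1\ot\Theta(b_2)-\Theta'(b_1)\ot G\,\Theta(b_2);\\
\mathrm{(3)}\quad& && \Delta(bb')=b_1b'_1\ot b_2b'_2-b_1\Theta'(b'_1)\ot\Pi'(b_2)b'_2;\\
\mathrm{(4)}\quad&\mu\Theta=\mu\Theta*\mu, && \Delta\Pi(b)=\Pi(b_1)\ot b_2-\Pi(b_1)G\ot\Pi'(b_2);\\
\mathrm{(5)}\quad&\Pi(G)=\Pi(G)G, && \Theta(bb')=\Theta(b)b'-\mu(b_2)\Theta(b_1)\Theta'(b');
\end{align*}
and
\[
\mathrm{(6)}\quad \Theta\Pi(b)-\mu(b_1)G\,\Theta\Pi(b_2)=\Pi\Theta(b)-\mu(b_2)\Pi\Theta(b_1)G .
\]
\end{lemma}

\begin{proof}
Each identity in (H1)--(H6) follows from (H0) when one of its arguments in $A$ is $1$, and also when $\va$ is applied to one of its outputs in $A$. Let $\chi$ be the character of $A$ with $\chi(a)=0$. Since $\{1,a\}$ is a basis of $A$ and $\{\va,\chi\}$ is a basis of $A^*$, it suffices to take all arguments in $A$ equal to $a$ and to apply $\chi$ to all outputs in $A$. We have $(\chi\ot\chi)\Delta=\chi$ and
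\begin{gather*}
b\tr a=\va(b)1-\mu(b)x,\qquad b\tl x=\Pi'(b),\\
\lambda(a)=1\ot1-G\ot x,\qquad \rho(b)=b\ot1-\Theta'(b)\ot x,\qquad (B\ot\chi)\rho=\Theta .
\end{gather*}
The first identity in (H3) holds because $xa=0$. The first identities in (H1), (H2), (H4) and (H5) become
\begin{align*}
\va-\mu&=(\va-\mu)*(\va-\mu\Pi), & 1-G&=(1-G)(1-\Theta(G)),\\
\va-\mu&=(\va-\mu\Theta)*(\va-\mu), & 1-G&=(1-\Pi(G))(1-G).
\end{align*}
These are the conditions in the left column. The second identities in (H1)--(H5) become the conditions in the right column. Finally, (H6) becomes
\[
(\va(b_1)1-\mu(b_1)G)\,\Theta\Pi(b_2)=\Pi\Theta(b_1)\,(\va(b_2)1-\mu(b_2)G),
\]
which is (6).
\end{proof}

We now choose $B$. Let $I$ have basis $g,h,u,v$, and define linear maps on $I$ by the following table.
\[
\begin{array}{c|cccc}
 & g&h&u&v\\ \hline
\mu&1&1&0&0\\
\tau&h&h&u&0\\
\sigma&g&0&0&v\\
\Pi&0&0&u&-u\\
\Theta&0&0&0&u+v
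\end{array}
\]
The maps $\tau,\sigma,\Pi,\Theta$ are idempotent. On $I$ we have
\begin{equation}\label{eq:rel}
\begin{gathered}
\mu\tau=\mu,\qquad \mu\Pi=\mu\Theta=0,\qquad \Pi\Theta=\Theta\Pi=\sigma\tau=\sigma\Pi=\Theta\tau=0,\\
\Pi\tau=\tau\Pi-\tau\Pi\sigma,\qquad \sigma\Theta=\Theta\sigma-\tau\Theta\sigma .
\end{gathered}
\end{equation}
Let $B=\Bbbk1\oplus\Bbbk z\oplus I$, where $1$ is the unit, and $1$ and $z$ are grouplike. For $y,y'\in I$ put
\begin{gather*}
z^2=z,\qquad zy=yz=0,\qquad yy'=\mu(y)\tau(y'),\\
\va(y)=0,\qquad \Delta(y)=z\ot y+y\ot z+g\ot\sigma(y).
\end{gather*}
The product is associative because $\mu\tau=\mu$ and $\tau^2=\tau$. The coproduct is coassociative because $\sigma(g)=g$ and $\sigma^2=\sigma$. Extend $\mu$ to an algebra map by $\mu(1)=1$ and $\mu(z)=0$. Extend $\Pi$ and $\Theta$ by letting them fix $1$ and $z$. Finally, let $G=z+g$, which is grouplike.

\begin{theorem}\label{th:example}
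With these choices, \eqref{eq:ex} is a Hopf datum with $\dim A=2$ and $\dim B=6$, and $A\#_\psi^\phi B$ is not a bialgebra.
\end{theorem}

\begin{proof}
We check the conditions of Lemma \ref{le:two}. The forms $\mu\Pi$ and $\mu\Theta$ take the value $1$ at $1$ and vanish on the subcoalgebra $\Bbbk z\oplus I$. Also $\Pi(G)=\Theta(G)=z=Gz=zG$. This proves the left column.

The other conditions are immediate if $b$ or $b'$ is $1$ or $z$. Indeed, these two elements are grouplike and are killed by $\Pi'$ and $\Theta'$, while $\mu(z)=0$ and $zb=bz=\va(b)z$. So let $b=y$ and $b'=y'$ lie in $I$. We use \eqref{eq:rel} and $\Pi(g)=\Theta(g)=0$.

(1) We have $\mu(y'_1)\Pi(y'_2)=\mu(y')z+\Pi\sigma(y')$. So the right side is
\[
\mu(y)(\tau\Pi-\tau\Pi\sigma)(y')=\mu(y)\Pi\tau(y')=\Pi(yy').
\]

(2) The right side is $z\ot\Theta(y)+\Theta(y)\ot z+g\ot(\Theta\sigma-\tau\Theta\sigma)(y)=\Delta\Theta(y)$.

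(3) The first term on the right is $z\ot yy'+yy'\ot z+h\ot\sigma(y)\sigma(y')$. The term subtracted from it is $h\ot\Pi'\sigma(y)\,\sigma(y')$, which equals $h\ot\sigma(y)\sigma(y')$ because $\mu\Pi=0$. The difference is $\Delta(yy')$, since $\sigma\tau=0$.

(4) The right side is $z\ot\Pi(y)+\Pi(y)\ot z$. This is $\Delta\Pi(y)$, since $\sigma\Pi=0$.

(5) The left side vanishes because $\Theta\tau=0$. The right side vanishes because $\mu\Theta=0$ and $\mu(y_2)\Theta(y_1)=\mu(y)z$.

(6) Both sides equal $-\mu(y)z$, since $\Theta\Pi$ and $\Pi\Theta$ vanish on $I$.

Thus we have a Hopf datum. We regard $A$ and $B$ as subalgebras of $H=A\#_\psi^\phi B$, and from now on $\Delta$ is the comultiplication of $H$. For $b\in B$,
\begin{gather*}
ba=\Pi(b)-x\,\mu(b_1)\Pi(b_2),\\
\Delta(a)=a\ot1-aG\ot x,\qquad \Delta(b)=b_1\ot ab_2+\Theta(b_1)\ot xb_2 ,
\end{gather*}
where $b_1\ot b_2$ still denotes the coproduct in $B$. In particular,
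\begin{gather*}
za=z,\qquad ga=ha=-xz,\qquad ua=u,\qquad va=-au,\\
\Delta(u)=z\ot u+u\ot az,\qquad \Delta(v)=z\ot v+v\ot z+u\ot xz+g\ot av .
\end{gather*}
By (M1),
\[
\Delta(va)=-\Delta(a)\Delta(u)=-az\ot au-au\ot az .
\]
On the other hand, $zx=0$ and $vx=v+au$, so
\begin{align*}
\Delta(v)(a\ot1)&=z\ot v-au\ot z+u\ot xz-xz\ot av,\\
\Delta(v)(aG\ot x)&=z\ot(v+au)-xz\ot(av+au).
\end{align*}
Subtracting, we find $\Delta(v)\Delta(a)=u\ot xz-au\ot z-az\ot au$. Therefore
\begin{equation}\label{eq:defect}
\Delta(v)\Delta(a)-\Delta(va)=xu\ot xz\neq0 .
\end{equation}
So $\Delta$ is not multiplicative.
\end{proof}

The grouplike elements $a\in A$ and $z\in B$ are not invertible, so neither $\Id_A$ nor $\Id_B$ is convolution invertible. This agrees with Theorem \ref{th:main}.

The example also tells us how far (H6) has to be strengthened in general. Choose $f\in\{i,\Id\}$, $f'\in\{j,\Id\}$, $q\in\{\pi,\Id\}$ and $q'\in\{p,\Id\}$, and consider the sixteen identities
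\begin{equation}\label{eq:sixteen}
(q\ot q')L(f\ot f')=(q\ot q')R(f\ot f').
\end{equation}
The weakest is (H6), and the strongest is $L=R$. Replacing any of $f,f',q,q'$ by $\Id$ gives a stronger identity.

\begin{corollary}\label{co:sharp}
Identity \eqref{eq:sixteen} forces every Hopf datum over $\Bbbk$ that satisfies it to define a bialgebra if and only if $(f,q)\neq(i,\pi)$ and $(f',q')\neq(j,p)$.
\end{corollary}

\begin{proof}
The weakest identities meeting this condition are those with $(f,f',q,q')$ equal to
\[
(i,j,\Id,\Id),\qquad(\Id,\Id,\pi,p),\qquad(\Id,j,\pi,\Id),\qquad(i,\Id,\Id,p).
\]
Each of them is sufficient, by \cite[Theorem 4.6(iv)--(vii)]{BCT}.

For the converse, we return to the example. There
\[
\Delta(g)=z\ot g+g\ot aG,\qquad \Delta(h)=z\ot h+h\ot az,
\]
and one computes
\begin{gather*}
\Delta(z)\Delta(a)=\Delta(z),\qquad \Delta(u)\Delta(a)=\Delta(u),\\
\Delta(g)\Delta(a)=\Delta(h)\Delta(a)=-z\ot xz-xz\ot az=\Delta(-xz).
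\end{gather*}
So \eqref{eq:defect} is the only failure of $L=R$ on the basis of $B\ot A$, and it is killed by $\pi\ot H$. By (M2) and $\pi m=\pi(Q\cdot\Id)$, the example satisfies \eqref{eq:sixteen} for $(i,\Id,\pi,\Id)$. Hence it satisfies all four identities with $(f,q)=(i,\pi)$. Its mirror image satisfies all four with $(f',q')=(j,p)$. Neither defines a bialgebra.
\end{proof}

\section{Cross product Hopf algebras and projections}\label{se:proj}

We recall the description by two projections \cite[Proposition 2.2]{BD1}, \cite[Proposition 7.1]{BCT}. Let $H$ be a bialgebra, and let $A$ and $B$ be algebras and coalgebras. Let $j:A\to H$ and $i:B\to H$ be algebra morphisms whose left inverses $p$ and $\pi$ are coalgebra morphisms. If $j\cdot i$ and $(p\ot\pi)\Delta$ are mutually inverse, then $j\cdot i$ is a bialgebra isomorphism from a cross product bialgebra $A\#_\psi^\phi B$ to $H$.

By Theorem \ref{th:hopf}, the factor $B$ of a cross product Hopf algebra always has a convolution inverse $S_B$ of $\Id_B$. This allows us to rebuild $A$ with Radford's idempotent \cite{Rad}, which was used in braided categories in \cite{Bes} and \cite[Section 7]{BCT}. We do not need $B$ to be a bialgebra, nor $S_B$ to be anti-multiplicative.

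\begin{theorem}\label{th:proj}
Assume that idempotents split in $\Cc$. Let $H$ be a Hopf algebra, and let $B$ be an algebra and a coalgebra. Let $i:B\to H$ be an algebra morphism and $\pi:H\to B$ a coalgebra morphism with $\pi i=\Id_B$, and put $Q=i\pi$. The following assertions are equivalent:
\begin{itemize}
\item[(i)] $H$ is isomorphic to a cross product Hopf algebra $A\#_\psi^\phi B$ in such a way that $i$ and $\pi$ become the canonical morphisms;
\item[(ii)] $\Id_B$ is convolution invertible, $\pi m=\pi(Q\cdot\Id)$, and $\Delta i=(Q\ot H)\Delta i$.
\end{itemize}
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$ follows from Theorem \ref{th:hopf}, \eqref{eq:s2} and \eqref{eq:s4}.

$(ii)\Rightarrow(i)$. The hypotheses are self-dual. They imply
\[
Q(\Id\cdot i)=Q\cdot i,\qquad (H\ot\pi)\Delta i=(i\ot B)\Delta_B .
\]
The morphism $\bar Q=iS_B\pi$ is the convolution inverse of $Q$. Put $P=\Id*\bar Q$, so that $P*Q=\Id$. Let $\beta=m(H\ot\bar Q)$ and $\Phi=\beta((\eta\ot\Id)\cdot\Delta i)$. We have $\beta((f\ot\eta)\cdot w)=f\cdot\beta w$ for all $f$ and $w$, and the first leg of $\Delta i$ is in $B$. Hence
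\[
Q\star\Phi=\beta\bigl((Q\ot H)\Delta\cdot\Delta i\bigr)=\beta(Q\ot H)\Delta(\Id\cdot i)=e\ot\va_B .
\]
Act with $P\star-$. Since $\Id\star\Phi=\beta(\Delta\cdot\Delta i)=P(\Id\cdot i)$, we obtain the first of the identities
\begin{equation}\label{eq:P}
P(\Id\cdot i)=P\ot\va_B,\qquad (H\ot\pi)\Delta P=P\ot\eta_B .
\end{equation}
The second is its dual.

Call $f:X\to H$ \emph{coinvariant} if $(H\ot\pi)\Delta f=f\ot\eta_B$. In that case $Pf=f$, because $S_B\eta_B=\eta_B$. By \eqref{eq:P}, $P$ is coinvariant, hence idempotent. Split it as $P=jp$ with $pj=\Id_A$. Then $j=Pj$ is coinvariant. Using $\pi m=\pi(Q\cdot\Id)$ in the second leg, we get, for every $f$ with values in $H$,
\begin{equation}\label{eq:jf}
(H\ot\pi)\Delta(j\cdot f)=(m\ot B)\bigl(j\ot(H\ot\pi)\Delta f\bigr).
\end{equation}
In particular $j\cdot j$ is coinvariant, and so is $\eta$. Both therefore factor through $j$, and $A$ has a unique algebra structure for which $j$ is an algebra morphism. Dually, $A$ has a unique coalgebra structure for which $p$ is a coalgebra morphism.

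Finally, $(j\cdot i)(p\ot\pi)\Delta=P*Q=\Id$. By \eqref{eq:jf} with $f=i$ and by \eqref{eq:P},
\[
(p\ot\pi)\Delta(j\cdot i)=\bigl(p(j\cdot i)\ot B\bigr)(A\ot\Delta_B)=\Id_{A\ot B}.
\]
The result recalled above shows that $j\cdot i:A\#_\psi^\phi B\to H$ is a bialgebra isomorphism, and hence an isomorphism of Hopf algebras. It takes $\eta\ot B$ to $i$, and its inverse $(p\ot\pi)\Delta$ takes $\va\ot B$ to $\pi$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bes}
Y. Bespalov, \emph{Crossed modules and quantum groups in braided categories}, Appl. Categ. Structures \textbf{5} (1997), 155--204.
\bibitem{BD1}
Y. Bespalov, B. Drabant, \emph{Cross product bialgebras, Part I}, J. Algebra \textbf{219} (1999), 466--505; arXiv:math/9802028.
\bibitem{BD2}
Y. Bespalov, B. Drabant, \emph{Cross product bialgebras, Part II}, J. Algebra \textbf{240} (2001), 445--504; arXiv:math/9904142.
\bibitem{BCT}
D. Bulacu, S. Caenepeel, B. Torrecillas, \emph{On cross product Hopf algebras}, J. Algebra \textbf{377} (2013), 1--48; arXiv:1109.1947.
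\bibitem{CIMZ}
S. Caenepeel, B. Ion, G. Militaru, S. Zhu, \emph{The factorization problem and the smash biproduct of algebras and coalgebras}, Algebr. Represent. Theory \textbf{3} (2000), 19--42.
\bibitem{DT}
Y. Doi, M. Takeuchi, \emph{Cleft comodule algebras for a bialgebra}, Comm. Algebra \textbf{14} (1986), 801--817.
\bibitem{Li1}
K. Li, \emph{Partially dualized quasi-Hopf algebras reconstructed from dual tensor categories to finite-dimensional Hopf algebras}, arXiv:2309.04886.
\bibitem{Li2}
K. Li, \emph{Characterization results on generalized smash biproduct Hopf algebras over the partial dual construction}, arXiv:2609.39896.
\bibitem{Maj}
S. Majid, \emph{Physics for algebraists: non-commutative and non-cocommutative Hopf algebras by a bicrossproduct construction}, J. Algebra \textbf{130} (1990), 17--64.
\bibitem{Rad}
D. E. Radford, \emph{The structure of Hopf algebras with a projection}, J. Algebra \textbf{92} (1985), 322--347.
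\bibitem{Tak}
M. Takeuchi, \emph{Free Hopf algebras generated by coalgebras}, J. Math. Soc. Japan \textbf{23} (1971), 561--582.
\end{thebibliography}
\end{document}
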